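\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fk}{\mathfrak{k}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\pr}{pr}

\title{Integer points on unipotent orbits and the statistics of the spectral test for linear congruential generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
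\maketitle

\begin{abstract}
We determine the distribution of the \textit{spectral test} for a linear congruential generator with a large modulus $m$ and a random multiplier. The figures of merit $\mu_2,\dots,\mu_d$ become independent as $m\to\infty$, and each follows the law of a random unimodular lattice. This holds for arbitrary moduli, with a power saving, and also when only multipliers of maximal order are allowed. In particular all the figures of merit can be close to their maxima at the same time, which answers a research problem of Knuth.

Behind these results is an equidistribution theorem for Korobov lattices, which we also prove for intervals of multipliers of optimal length. We realise these lattices as the integer points of a unipotent orbit, and pass from the orbit to its integer points by an argument which Pattison used for the sequence $\sqrt n$ modulo $1$.
\end{abstract}

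\section{Introduction}

Let $m\geq2$, $a$ and $c$ be integers. We study the linear congruential generator $z_{n+1}=az_n+c \bmod m$ through its $t$-tuples of successive outputs, where $t\geq2$. As the seed varies, the points $m^{-1}(z_0,\dots,z_{t-1})+\Z^t$ fill out a translate of a lattice, known as a Korobov lattice. Its dual is
\begin{equation}
L_t(a,m):=\{(c_0,\dots,c_{t-1})\in\Z^t : c_0+c_1a+\dots+c_{t-1}a^{t-1}\equiv0 \bmod m\}.
\end{equation}
The spectral test of Coveyou and MacPherson \cite{CM} computes the Euclidean length $\nu_t(a,m)$ of a shortest non-zero vector of $L_t(a,m)$. Following Knuth \cite[\S3.3.4]{Kn}, we normalise it to the \textit{figure of merit}
\begin{equation}
\mu_t(a,m):=B_t\,\nu_t(a,m)^t/m,
\end{equation}
where $B_t$ is the volume of the unit ball in $\R^t$. A multiplier is good when $\mu_t$ is large for all small $t$. We always have $\mu_t\leq\mu_t^*$, where $\mu_t^*$ is $2^t$ times the largest density of a lattice sphere packing in $\R^t$.

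Let $\mathcal A_m$ denote one of the following sets of multipliers:
\begin{enumerate}[(a)]
\item all residues modulo $m$;
\item the units of maximal order modulo $m$ (the primitive roots, if $m$ is prime);
\item for $m$ a power of a fixed base, the residues which are $1$ modulo every prime factor of $m$, and $1$ modulo $4$ if $4\mid m$.
\end{enumerate}
The multipliers in (b) give the longest period when $c=0$, and those in (c) give period $m$ when $c$ is a unit \cite[\S3.2.1.2]{Kn}. Let $X_t:=\SL(t,\R)/\SL(t,\Z)$ be the space of unimodular lattices and $\sigma_t$ its invariant probability measure. Writing $\ell(y)$ for the length of a shortest non-zero vector of $y\in X_t$, define
\begin{equation}
F_t(r):=\sigma_t(\{y\in X_t: B_t\,\ell(y)^t\leq r\}).
\end{equation}

\begin{theorem}\label{law}
For every $d\geq2$ there is $\eta>0$ such that, uniformly in $r_2,\dots,r_d>0$,
$$
\frac{|\{a\in\mathcal A_m:\mu_t(a,m)\leq r_t\text{ for }2\leq t\leq d\}|}{|\mathcal A_m|}=\prod_{t=2}^dF_t(r_t)+O(m^{-\eta}).
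$$
The implied constant depends only on $d$ and, in case (c), on the base.
\end{theorem}

So the tests in different dimensions are independent in the limit, even though $L_t(a,m)$ is a coordinate section of $L_{t+1}(a,m)$.

Knuth \cite[\S3.3.4, Exercise 22]{Kn} poses as a research problem the question of how the tests constrain one another. He asks for the best upper bound on $\mu_3$ when $\mu_2$ is very near its maximum $\mu_2^*=2\pi/\sqrt3$, and for the best upper bound on $\mu_2$ when $\mu_3$ is very near $\mu_3^*=4\sqrt2\,\pi/3$. To our knowledge this has remained open. The answers are $\mu_3^*$ and $\mu_2^*$, and the same happens in any number of dimensions.

\begin{theorem}\label{knuth}
For every $d\geq2$ there is $\eta>0$ such that, for all sufficiently large $m$, some $a\in\mathcal A_m$ satisfies
$$
\mu_t(a,m)\geq\mu_t^*-m^{-\eta}\qquad\text{for all }2\leq t\leq d.
$$
\end{theorem}

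\begin{remark}
Multipliers which are good in several dimensions have been found by large computer searches, see \cite{FM,LE}. For prime $m$ one can also use the averaging argument of Korobov \cite{Kor}, which rests on the fact that a non-zero polynomial of degree less than $t$ has fewer than $t$ roots modulo $m$. It produces multipliers for which $\mu_2,\dots,\mu_d$ exceed a small constant depending on $d$. See Sakai and Goda \cite{SG} for recent work on Korobov lattices which are optimal up to a constant factor. This argument gives neither the sharp constants nor a limiting distribution.
\end{remark}

\subsection{Ergodic Theory}

Fix a finite non-empty set $\T$ of integers $t\geq2$ and put
$$
G:=\prod_{t\in\T}\SL(t,\R),\qquad X:=\prod_{t\in\T}X_t,\qquad\sigma_X:=\prod_{t\in\T}\sigma_t.
$$
We identify $\R^t$ with the polynomials of degree less than $t$, using the basis $1,x,\dots,x^{t-1}$. For $s\in\R$ and $r>0$ define $u_t(s),g_t(r)\in\SL(t,\R)$ by
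$$
(u_t(s)P)(x):=P(x-s),\qquad g_t(r):=r^{-1/t}\operatorname{diag}(r,1,\dots,1).
$$
The lattice $L_t(a,m)$ consists of the integer polynomials with $P(a)\equiv0\bmod m$, so it equals $u_t(a)L_t(0,m)$. Therefore
\begin{equation}
\Lambda_t(s,m):=u_t(s)g_t(m)\Z^t\in X_t
\end{equation}
equals $m^{-1/t}L_t(a,m)$ when $s=a$ is an integer. Write $u(s):=(u_t(s))_{t\in\T}$ and $\Lambda(s,m):=(\Lambda_t(s,m))_{t\in\T}$. Our first equidistribution theorem concerns short progressions of multipliers, in any position.

\begin{theorem}\label{short}
Let $\tau:=\min\T$ and fix an integer $q\geq1$. For every bounded continuous $f:X\to\R$,
\begin{equation}\label{shorteq}
\frac1N\sum_{k=0}^{N-1}f(\Lambda(b+qk,m))\to\int_Xf\,d\sigma_X
\end{equation}
as $m\to\infty$ and $N/m^{1/\tau}\to\infty$, uniformly in $b\in\Z$. The range is optimal: if $b=0$ and $N/m^{1/\tau}$ stays bounded as $m\to\infty$, then \eqref{shorteq} fails for some $f$.
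\end{theorem}

The second gives a rate for long sums. Here $\|f\|$ is the sum of the supremum norm and the Lipschitz constant of $f$, for the metric fixed in \S\ref{space}.

\begin{theorem}\label{power}
Let $\T=\{2,\dots,d\}$. There is $\delta>0$ such that the following holds for every $m\geq2$ and every bounded Lipschitz $f:X\to\R$ with $\int f\,d\sigma_X=0$. For every arithmetic progression $\mathcal P\subset\{0,\dots,m-1\}$ and every Dirichlet character $\chi$ modulo $m$,
\begin{align}
\sum_{a\in\mathcal P}f(\Lambda(a,m))&\ll\|f\|\,m^{1-\delta},\label{AP}\\
\sum_{a\bmod m}\chi(a)f(\Lambda(a,m))&\ll\|f\|\,m^{1-\delta}.\label{twist}
\end{align}
Both $\delta$ and the implied constants depend only on $d$.
\end{theorem}

Along the way we bound the number of bad multipliers for an arbitrary modulus.

\begin{proposition}\label{tail}
Let $\epsilon>0$. Among any $N\geq m^{1/t}$ consecutive integers $a$, at most $O_t(\epsilon^{1/t^2}N)$ satisfy $\nu_t(a,m)<\epsilon m^{1/t}$.
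\end{proposition}

\begin{remark}
For $\T=\{2\}$ the points $\Lambda(a,m)$ are rational points on a long closed horocycle, and their equidistribution is well understood. See \cite{BSY,ELS}, and also \cite{St} for short arcs and \cite{FKM} for twisted sums to prime moduli. For $t\geq3$ it is known that the lattices of \textit{all} linear congruences in $t$ variables equidistribute, because they are Hecke points \cite{COU,GM,SV}. That is an average over about $m^{t-1}$ lattices, of which only $m$ come from generators. We know of no earlier equidistribution theorem for this thin family in any dimension $t\geq3$.
\end{remark}

\begin{remark}
An estimate like Proposition \ref{tail} underlies the attack on truncated generators by Frieze, H{\aa}stad, Kannan, Lagarias and Shamir \cite{FHKLS}. They obtain one, with a better exponent, for nearly squarefree moduli, and for all moduli when $t=3$.
\end{remark}

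\subsection{Outline of Proof}

The plan comes from Pattison's work \cite{Pa} on rational points on non-linear horocycles. There, consecutive sample points differ, up to a small error, by a fixed unipotent element, so any limit of the discrete measures is invariant under that element. Spreading this limit along the flow gives the limit of the continuous averages, which is Haar measure. Disjointness then shows that the discrete limit was Haar measure already. The argument is available to us because
\begin{equation}\label{step}
\Lambda(a+1,m)=u(1)\Lambda(a,m).
\end{equation}

In \cite{Pa} the continuous theorem was already known, whereas here we have to prove it. By Ratner's theorem and linearisation, it suffices to show that integral vectors in representations of $\SL(t,\R)$ become large along the orbit. This is the main new step, and it occupies \S\ref{growth}. It combines a matrix identity with the integrality of $m$. In \S\ref{special} we combine the different dimensions and carry out Pattison's argument, which proves Theorem \ref{short}.

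For Theorem \ref{power} we observe that all the points $\Lambda(a,m)$ lie in one orbit of $\SL(2,\Z)$, of size $m^{1+o(1)}$. (Qualitative results on finite orbits of this kind are due to Benoist and Quint \cite{BQ}.) In \S\ref{rate} we equidistribute this orbit effectively, using a theorem of Einsiedler, Margulis and Venkatesh together with \S\ref{growth}. We then use \eqref{step} twice. For \eqref{AP} we combine it with mixing, in the manner of Venkatesh \cite{Ve}. For \eqref{twist} we combine it with high moments of character sums, in the manner of Burgess \cite{Bu}. Theorems \ref{law} and \ref{knuth} are deduced in \S\ref{stats}.

\section{The Space $X$}\label{space}

We list the standard facts that we use. Put $d:=\max\T$. Implied constants may always depend on $d$.

\begin{itemize}
\item By Siegel's formula \cite{Si}, the lattices with a non-zero vector in a Borel set $E\subset\R^t$ have $\sigma_t$-measure at most $\vol(E)$.

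\item Fix right-invariant Riemannian metrics on the factors of $G$. They induce a metric $\dist$ on $X$, for which the functions $y\mapsto\log\ell(y_t)$ are Lipschitz. We have $\dist(gy,y)\leq\dist(g,e)$ and
\begin{equation}\label{poly}
\dist(u(s)y,u(s)y')\ll(1+|s|)^{2d}\dist(y,y').
\end{equation}

\item The set $X(\epsilon):=\{y:\ell(y_t)\geq\epsilon\text{ for all }t\in\T\}$ is compact, and its complement has measure $O(\epsilon^2)$. Let $\epsilon,r\leq\frac12$. By reduction theory, points of $X(\epsilon)$ have representatives in $G$ with entries at most $\epsilon^{-O(1)}$. Hence $X(\epsilon)$ is covered by $(\epsilon r)^{-O(1)}$ balls of radius $r$.

\item There is $\psi\in C_c^\infty(X)$ with $0\leq\psi\leq1$ and $\psi=1$ on $X(\epsilon)$, whose Sobolev norms of any fixed order are at most $\epsilon^{-O(1)}$. The norms may include a polynomial weight in the cusp. If $\|f\|\leq1$, convolving $f$ with a bump function of radius $\epsilon$ gives $f'=f+O(\epsilon)$ such that $\psi f'$ also has Sobolev norms at most $\epsilon^{-O(1)}$. Testing on $\psi f'$ and on $\psi$ converts a power-saving estimate in a Sobolev norm into one in the norm $\|\cdot\|$, with a smaller exponent. We call this \textit{smoothing}.

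\item There is $\kappa\in(0,1)$ such that
\begin{equation}\label{mixing}
\int_Xf_1(u(s)y)f_2(y)\,d\sigma_X=\int_Xf_1\,d\sigma_X\int_Xf_2\,d\sigma_X+O\big(\|f_1\|\|f_2\|(1+|s|)^{-\kappa}\big).
\end{equation}
On each $X_t$ this follows by smoothing from the decay of matrix coefficients \cite[\S3]{KM99}, and on $X$ one applies it one factor at a time. In particular $u(s)$ is ergodic for $\sigma_X$ whenever $s\neq0$.
\end{itemize}

\section{Growth of Vectors along the Flow}\label{growth}

In this section $t$ is fixed and we write $u,g$ for $u_t,g_t$. Let $\partial\in\fsl_t$ be differentiation, so that $u(s)=\exp(-s\partial)$. Let $M\in\fsl_t$ be multiplication by $x$ modulo $x^t$. Our goal is the following estimate. It plays the role which Shah's basic lemma \cite{Sh09} plays for expanding real curves.

\begin{proposition}\label{expand}
Let $V$ be a finite-dimensional real algebraic representation of $\SL(t,\R)$ defined over $\Q$, with a norm, and let $V_\Z\subset V_\Q$ be a lattice. There is $c>0$ with the following property. If $v\in V_\Z$ is not fixed by $\SL(t,\R)$, $m$ is a positive integer and $I\subset\R$ is an interval with $|I|\geq m^{1/t}$, then
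$$
\sup_{s\in I}\|u(s)g(m)v\|\geq c\,\min\big(m^{1/t},\,|I|\,m^{-1/t}\big).
$$
\end{proposition}

We need three lemmas. The first is a factorisation of the type used by Shah and Yang \cite{SY} for shrinking curves.

\begin{lemma}\label{factor}
For $s>0$ we have $u(s)g(s^t)=(1-M/s)\gamma(s)$, where the entries of $\gamma(s)\in\SL(t,\R)$ are polynomials in $s$.
\end{lemma}

\begin{proof}
Define $\gamma(s)$ by this identity. The left side sends $1$ to $s^{t-1}$. For $1\leq i<t$ it sends $x^i$ to $s^{-1}(x-s)^i=-(1-x/s)(x-s)^{i-1}$. Hence
$$
\gamma(s)1=\sum_{j=0}^{t-1}s^{t-1-j}x^j,\qquad\gamma(s)x^i=-(x-s)^{i-1}\quad(1\leq i<t),
$$
and these are polynomial in $s$.
\end{proof}

\begin{lemma}\label{generate}
The elements $\partial$ and $M$ generate the Lie algebra $\fsl_t$.
\end{lemma}

\begin{proof}
In terms of matrix units indexed from $0$, we have $M=\sum_{i=1}^{t-1}E_{i,i-1}$, $\partial=\sum_{i=1}^{t-1}iE_{i-1,i}$ and $[\partial,M]=1-tE_{t-1,t-1}$. Bracketing the last element with $M$ and with $\partial$ gives non-zero multiples of $E_{t-1,t-2}$ and $E_{t-2,t-1}$. Removing these terms from $M$ and $\partial$ leaves the corresponding operators for $t-1$. By induction we obtain every $E_{i,i-1}$ and $E_{i-1,i}$, and these generate $\fsl_t$.
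\end{proof}

Write $V=\bigoplus V_\lambda$, where $\lambda\in\frac1t\Z$ and $g(r)$ acts on $V_\lambda$ as $r^\lambda$. These subspaces are defined over $\Q$. For $w=\sum w_\lambda\neq0$, let $\lambda(w)$ be the largest $\lambda$ with $w_\lambda\neq0$, and let $D(w)$ be the degree of the polynomial $s\mapsto u(s)w$.

\begin{lemma}\label{degree}
For $w\neq0$ we have $\lambda(w)\geq-D(w)/t$. If $D(w)=0$ and $w$ is not fixed by $\SL(t,\R)$, then $\lambda(w)>0$.
\end{lemma}

\begin{proof}
The matrix coefficients of $V$ are polynomials in the matrix entries. So, by Lemma \ref{factor},
$$
p(s):=s^{t\lambda(w)}\gamma(s)g(s^t)^{-1}w=\gamma(s)\sum_{\lambda\leq\lambda(w)}s^{t(\lambda(w)-\lambda)}w_\lambda
$$
is a non-zero polynomial in $s$, and
$$
u(s)w=s^{-t\lambda(w)}(1-M/s)\cdot p(s).
$$
Here $1-M/s$ acts as an element of the group, and it tends to the identity as $s\to\infty$. Comparing orders of growth gives $D(w)=\deg p-t\lambda(w)$, which proves the first claim.

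Suppose $D(w)=\lambda(w)=0$. Then $p$ is constant and $w=(1-M/s)\cdot p$ for all $s>0$. Letting $s\to\infty$ shows that $p=w$. Differentiating with respect to $1/s$ at $0$ then shows that $M$ annihilates $w$. So does $\partial$, because $D(w)=0$. By Lemma \ref{generate}, $w$ is fixed by $\SL(t,\R)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{expand}]
The fixed vectors of $V$ have an invariant complement defined over $\Q$. Also, the weights of $g$ on $\fsl_t$ are $0$ and $\pm1$, so the sum of the $V_\lambda$ over one class modulo $\Z$ is a subrepresentation. After projecting to a summand and enlarging $V_\Z$, we may therefore assume that $V$ has no non-zero fixed vector, that all its weights lie in one class $\alpha+\Z$, and that $V_\Z=\bigoplus(V_\Z\cap V_\lambda)$.

Put $w:=g(m)v$ and $D:=D(w)<\dim V$. Let $\lambda_0$ be the least element of $\alpha+\Z$ satisfying
$$
\lambda_0\geq-D/t\quad\text{if }D\geq1,\qquad\qquad\lambda_0>0\quad\text{if }D=0.
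$$
Let $\pi:V\to V$ be the projection onto $\bigoplus_{\lambda\geq\lambda_0}V_\lambda$. By Lemma \ref{degree}, $\pi$ is injective on the rational subspace $W:=\ker\partial^{D+1}\subset V$. Hence there is a linear map $\pi':V\to V$, defined over $\Q$ and depending only on $V$ and $D$, such that $\pi'\pi$ is the identity on $W$.

Since $m$ and the differences $\lambda-\lambda_0$ are integers,
$$
\pi w=\sum_{\lambda\geq\lambda_0}m^\lambda v_\lambda\in m^{\lambda_0}V_\Z.
$$
As $w\in W$, it follows that $\partial^Dw$ is a non-zero element of $m^{\lambda_0}\partial^D\pi'V_\Z$. The group $\partial^D\pi'V_\Z$ is a finitely generated subgroup of $V_\Q$, so it is discrete, and $\|\partial^Dw\|\gg_V m^{\lambda_0}$. The leading coefficient of $u(s)w$ is $(-\partial)^Dw/D!$. Taking a $D$-th finite difference inside $I$, we obtain
$$
\sup_{s\in I}\|u(s)w\|\gg_V|I|^Dm^{\lambda_0}.
$$
If $D=0$ the right side is at least $m^{1/t}$. If $D\geq1$ it is at least $(|I|m^{-1/t})^D\geq|I|m^{-1/t}$.
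\end{proof}

\begin{proof}[Proof of Proposition \ref{tail}]
We use the following case of the non-divergence theorem of Kleinbock and Margulis \cite[Theorems 5.2 and 5.3]{KM98}. Let $h\in\SL(t,\R)$, $0<\rho\leq1/t$, and let $I$ be an interval. If $\sup_{s\in I}\|u(s)hv\|\geq\rho$ for all non-zero $v\in\bigwedge^r\Z^t$ and $1\leq r<t$, then the set of $s\in I$ with $\ell(u(s)h\Z^t)<\epsilon$ has measure $O_t((\epsilon/\rho)^{1/t^2}|I|)$.

For $h=g(m)$ and $|I|\geq m^{1/t}$, Proposition \ref{expand} lets us take $\rho\gg_t1$. Thus
\begin{equation}\label{nondiv}
|\{s\in I:\ell(\Lambda_t(s,m))<\epsilon\}|\ll_t\epsilon^{1/t^2}|I|.
\end{equation}
The proposition follows, since $\ell(\Lambda_t(s,m))\ll_t\ell(\Lambda_t(a,m))$ for $a\leq s\leq a+1$.
\end{proof}

\section{The Special Flow and the Proof of Theorem \ref{short}}\label{special}

We first treat continuous averages. We use Ratner's measure classification \cite{Ra} and the linearisation method of Dani and Margulis \cite{DM} in the following standard form.

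\begin{theorem}\label{linear}
Let $h_j\in\SL(t,\R)$ and let $I_j$ be intervals with $|I_j|\to\infty$. Suppose that the uniform measures on the arcs $\{u_t(s)h_j\Z^t:s\in I_j\}$ converge to a probability measure other than $\sigma_t$. Then there are a Lie subalgebra $0\neq\mathfrak h\neq\fsl_t$ defined over $\Q$, a non-zero integral vector $p\in\bigwedge^{\dim\mathfrak h}\mathfrak h\subset\bigwedge^{\dim\mathfrak h}\fsl_t$, a number $R$ and elements $\gamma_j\in\SL(t,\Z)$ such that
$$
\sup_{s\in I_j}\|u_t(s)h_j\gamma_jp\|\leq R\qquad\text{for infinitely many }j.
$$
\end{theorem}

Indeed, the limit is invariant under the flow, so it gives positive mass to the singular set attached to a proper subgroup \cite[Theorem 2.2]{MS}. The Lie algebra of this subgroup is rational \cite[Proposition 3.2]{Sh91}, and \cite[Theorem 4.1]{Sh96} gives the bound.

To combine the different dimensions we need the flows to be disjoint.

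\begin{lemma}\label{disjoint}
The only $u(\R)$-invariant probability measure on $X$ with marginals $\sigma_t$, $t\in\T$, is $\sigma_X$.
\end{lemma}

\begin{proof}
Each $\sigma_t$ is ergodic, so almost every ergodic component has the same marginals, and we may assume that the measure is ergodic. By \cite{Ra} it is then the invariant measure on a closed orbit of a closed connected subgroup $S\subset G$. An orbit of the projection of $S$ to $\SL(t,\R)$ has full measure in $X_t$, so the Lie algebra $\fs$ of $S$ maps onto every $\fsl_t$. The radical of $\fs$ maps to zero in every factor, so $\fs$ is semisimple. Each $\fsl_t$ with $t\in\T$ is therefore isomorphic to a simple factor of $\fs$. These algebras are pairwise non-isomorphic, so $\dim\fs\geq\dim G$ and $S=G$.
\end{proof}

\begin{proposition}\label{continuous}
Suppose $m_j\to\infty$ and $|I_j|/m_j^{1/\tau}\to\infty$. Then the uniform measures on the arcs $\{\Lambda(s,m_j):s\in I_j\}$ converge to $\sigma_X$.
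\end{proposition}

\begin{proof}
For every $t\in\T$ we have $|I_j|/m_j^{1/t}\to\infty$. By \eqref{nondiv}, any weak-star limit point is a probability measure, and it is $u(\R)$-invariant because $|I_j|\to\infty$. Suppose that its marginal on some $X_t$ is not $\sigma_t$, and apply Theorem \ref{linear} along the subsequence with $h_j=g_t(m_j)$. Since $\mathfrak h$ is not an ideal, the integral vectors $\gamma_jp$ are not fixed by $\SL(t,\R)$. This contradicts Proposition \ref{expand}. So the marginals are the $\sigma_t$, and Lemma \ref{disjoint} applies.
\end{proof}

We now pass to integer times, following \cite[\S3]{Pa}.

\begin{proof}[Proof of Theorem \ref{short}]
Take sequences $m_j,N_j,b_j$ with $m_j\to\infty$ and $N_j/m_j^{1/\tau}\to\infty$. Let $\theta_j$ be the probability measure defined by the left side of \eqref{shorteq}, and let $\theta$ be a weak-star limit point. By \eqref{step}, the total variation of $u(q)_*\theta_j-\theta_j$ is at most $2/N_j$, so $\theta$ is $u(q)$-invariant. For $f\in C_c(X)$,
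$$
\frac1q\int_0^q\theta_j(f\circ u(s))\,ds=\frac1{qN_j}\int_{b_j}^{b_j+qN_j}f(\Lambda(s,m_j))\,ds.
$$
Dominated convergence and Proposition \ref{continuous} give
\begin{equation}\label{suspension}
\frac1q\int_0^qu(s)_*\theta\,ds=\sigma_X.
\end{equation}
In other words, the special flow of height $q$ over $(X,u(q),\theta)$ maps onto the flow $(X,u(s),\sigma_X)$. In particular $\theta$ is a probability measure. Every $u(s)_*\theta$ is $u(q)$-invariant, and $\sigma_X$ is ergodic for $u(q)$. An ergodic measure is not a non-trivial average of invariant probability measures, so \eqref{suspension} forces $u(s)_*\theta=\sigma_X$ for almost every $s$. Hence $\theta=\sigma_X$. As no mass is lost, the convergence holds for all bounded continuous functions.

For optimality, let $b=0$ and $qN\leq Cm^{1/\tau}$. If $0\leq a<qN$, then $\Lambda_\tau(a,m)$ contains $m^{-1/\tau}(x-a)$, which is within $m^{-1/\tau}$ of the segment $J:=[-C,0]\times\{0\}^{\tau-1}$. The lattices with a non-zero vector at distance at most $\epsilon$ from $J$ form a closed set, of measure less than $\frac12$ for small $\epsilon$ by Siegel's formula. For large $m$ this set contains all our lattices, so they do not equidistribute.
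\end{proof}

\section{Completing the Proof of Theorem \ref{power}}\label{rate}

From now on $\T=\{2,\dots,d\}$.

\subsection{A Finite Orbit}

Identify a polynomial $P$ of degree less than $t$ with the binary form $\widetilde P(x_1,x_2):=x_2^{t-1}P(x_1/x_2)$. The rule $\rho_t(h)\widetilde P:=\widetilde P\circ h^{-1}$ defines the irreducible representation $\rho_t:\SL(2,\R)\to\SL(t,\R)$, and $u_t(s)=\rho_t\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$. Put $\rho:=(\rho_t)_{t\in\T}$ and
$$
\mathcal O_m:=\rho(\SL(2,\Z))\Lambda(0,m)\subset X.
$$
The lattice $L_t(0,m)$ is defined by $\widetilde P(0,1)\equiv0\bmod m$, so it is preserved by the matrices in $\SL(2,\Z)$ whose upper right entry is divisible by $m$. Hence
\begin{equation}\label{size}
|\mathcal O_m|\leq m\prod_{p\mid m}(1+1/p)=m^{1+o(1)}.
\end{equation}
The points $\Lambda(a,m)$, $0\leq a<m$, belong to $\mathcal O_m$. They are distinct, because $x-a\in L_t(a',m)$ only if $a\equiv a'\bmod m$.

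\begin{proposition}\label{orbit}
There is $\delta_0>0$ such that, for every bounded Lipschitz $f:X\to\R$,
$$
\frac1{|\mathcal O_m|}\sum_{y\in\mathcal O_m}f(y)=\int_Xf\,d\sigma_X+O(\|f\|m^{-\delta_0}).
$$
\end{proposition}

To prove this we add a factor. Let $G':=\SL(2,\R)\times G$ act on $X':=X_2\times X=G'/\Gamma'$, and put
$$
H:=\{(\rho_2(h),\rho(h)):h\in\SL(2,\R)\},\qquad y_m:=(\Z^2,\Lambda(0,m))=g'\Gamma',
$$
where $g':=(e,(g_t(m))_{t\in\T})$. The orbit $Hy_m$ is closed and is a finite cover of the first factor $X_2$. Its fibre over $\rho_2(h)\Z^2$ is $\rho(h)\mathcal O_m$. Its invariant probability measure $\omega_m$ projects to $\sigma_2$ and is uniform on the fibres.

Let $\mathfrak g'$ be the Lie algebra of $G'$, with a Euclidean norm for which the factors are orthogonal. Let $\mathcal L\subset\mathfrak g'$ be the image under $\Ad(g')$ of the lattice of integer matrices. If a subspace $\mathfrak a$ is spanned by $\mathfrak a\cap\mathcal L$, let $\cov(\mathfrak a)$ be the covolume of $\mathfrak a\cap\mathcal L$ in $\mathfrak a$, with $\cov(0):=1$.

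The lattice $\Gamma'$ is a congruence subgroup, and $H$ is connected and semisimple with no compact factor. By Schur's lemma its centraliser in $\mathfrak g'$ is trivial. So the following results of Einsiedler, Margulis and Venkatesh apply, with constants independent of $m$.

\begin{theorem}[{\cite[\S1.2, Theorem 1.3 and \S17]{EMV}}]\label{emv}
There are finitely many closed connected subgroups $H\subset S\subset G'$, and they are semisimple. There are $\delta',A,R_0>0$ and a Sobolev norm $\mathcal S$ with the following properties.
\begin{enumerate}[(i)]
\item For every $R\geq R_0$ there is such an $S$ for which $Sy_m$ is closed of volume at most $R$, and its invariant probability measure $\omega_S$ satisfies $|\omega_m(F)-\omega_S(F)|\leq R^{-\delta'}\mathcal S(F)$ for all $F\in C_c^\infty(X')$.
\item If $Sy_m$ is closed of finite volume, then the Lie algebra $\fs$ of $S$ is spanned by $\fs\cap\mathcal L$, and $\cov(\fs)\ll\vol(Sy_m)^A$.
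\end{enumerate}
\end{theorem}

Part (ii) is their comparison of volume and discriminant, applied to $S$. The discriminant is the absolute value of the determinant of the Killing form on $\fs\cap\mathcal L$, which is comparable to $\cov(\fs)^2$.

\begin{lemma}\label{height}
If $S\neq G'$ is as in (ii), then $\cov(\fs)\gg m^{1/d}$.
\end{lemma}

\begin{proof}
We first find a projection $\pr$ of $\mathfrak g'$ onto a sum of simple factors with $\cov(\pr\fs)\gg m^{1/d}$.

Suppose that the projection $\pr\fs$ to some factor $\fsl_t$ is proper. It contains the image of the Lie algebra of $H$, so it is non-zero and $t\geq3$. The exterior product of a basis of $\pr\fs\cap\mathcal L$ has the form $g_t(m)v$ with $v$ integral. It is fixed by $u_t(\R)$, which is unipotent and preserves $\pr\fs$. It is not fixed by $\SL(t,\R)$, as $\pr\fs$ is not an ideal. Proposition \ref{expand} with $|I|=m^{2/t}$ gives $\cov(\pr\fs)=\|g_t(m)v\|\gg m^{1/t}$.

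Suppose instead that $\fs$ maps onto every factor, and let $\pr$ be the projection to $\fsl_2\oplus\fsl_2$. If $\pr\fs$ were all of this sum, the dimension count in Lemma \ref{disjoint} would give $S=G'$. So $\pr\fs$ is a proper subalgebra containing the diagonal, and hence equals the diagonal. Its covolume is comparable to the index of $\fsl_2(\Z)\cap\Ad(g_2(m))\fsl_2(\Z)$ in $\fsl_2(\Z)$, which is $m$.

In either case let $\fk:=\fs\cap\ker\pr$. Since $\pr$ does not increase norms and maps $\mathcal L$ into itself, $\cov(\fs)\geq\cov(\fk)\cov(\pr\fs)$. Now $\fk$ is an ideal of $\fs$, so it is semisimple and belongs to a finite list independent of $m$. The trace form is non-degenerate on $\fk$ and integral on $\mathcal L$. Its determinant on $\fk\cap\mathcal L$ is thus a non-zero integer, and so $\cov(\fk)\gg1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{orbit}]
We may assume that $m$ is large and $\|f\|\leq1$. Apply Theorem \ref{emv}(i) with $R=m^{1/(2dA)}$. By (ii) and Lemma \ref{height}, we must have $S=G'$. Smoothing on $X'$ gives $\delta''>0$ such that
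$$
\omega_m(F)=\int_{X'}F\,d(\sigma_2\times\sigma_X)+O(\|F\|m^{-\delta''})
$$
for bounded Lipschitz $F$. Take $F(z,y):=\beta(z)f(y)$, where $\beta(z):=\max(0,1-\dist(z,\Z^2)/\epsilon)$. Then $\|F\|\ll\epsilon^{-1}$ and $\int\beta\,d\sigma_2\gg\epsilon^3$. Each $z$ in the support of $\beta$ is $\rho_2(h)\Z^2$ with $h$ within $O(\epsilon)$ of the identity. So the average of $f$ over the fibre $\rho(h)\mathcal O_m$ differs from its average over $\mathcal O_m$ by $O(\epsilon)$. Dividing by $\int\beta\,d\sigma_2$ proves the proposition with error $O(\epsilon+\epsilon^{-4}m^{-\delta''})$, and we take $\epsilon=m^{-\delta''/5}$.
\end{proof}

\subsection{Progressions}

\begin{proof}[Proof of \eqref{AP}]
Assume $\|f\|\leq1$. Let $q$ be the common difference of $\mathcal P$ and let $K:=\lceil m^{\delta_0/(8d)}\rceil$, where we may suppose $\delta_0\leq1$. If $q>K$ then $|\mathcal P|\leq m/K+1$, and the trivial bound suffices. Otherwise put
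$$
f_K:=\frac1K\sum_{k=0}^{K-1}f\circ u(qk).
$$
By \eqref{poly} we have $\|f_K\|\ll K^{4d}$, and by \eqref{mixing} we have $\int f_K^2\,d\sigma_X\ll K^{-\kappa}$. By \eqref{step}, replacing $f$ by $f_K$ changes the sum over $\mathcal P$ by $O(K)$. Applying Proposition \ref{orbit} to $|f_K|$, we get
$$
\Big|\sum_{a\in\mathcal P}f(\Lambda(a,m))\Big|\leq\sum_{y\in\mathcal O_m}|f_K(y)|+O(K)\ll|\mathcal O_m|\big(K^{-\kappa/2}+K^{4d}m^{-\delta_0}\big)+K.
$$
By \eqref{size}, both cases give the bound $O(m^{1-\delta_1})$ for some $\delta_1>0$.
\end{proof}

\subsection{Characters}

A character of large conductor behaves like a random sequence on short intervals. We need the following crude form of this, proved by standard methods (compare \cite[Chapter 12]{IK}).

\begin{lemma}\label{moment}
Let $\chi$ be a character modulo $m$ of conductor $m^*$, let $k\geq1$, and let $c_1,\dots,c_K\in[-1,1]$. Then
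$$
\frac1m\sum_{a\bmod m}\Big|\frac1K\sum_{h=1}^Kc_h\chi(a+h)\Big|^{2k}\ll_kK^{-k}+K(m^*)^{-1/(7k)}.
$$
\end{lemma}

\begin{proof}
Expand the power as a sum over $(h_1,\dots,h_{2k})$. There are $O_k(K^k)$ tuples in which no value occurs exactly once, and they give the first term. For any other tuple choose $h_j$ occurring once and put $\Delta:=\prod_{i\neq j}(h_i-h_j)$, so that $0<|\Delta|\leq K^{2k}$. By the Chinese remainder theorem, the average over $a$ of
$$
\prod_{i\leq k}\chi(a+h_i)\prod_{i>k}\overline\chi(a+h_i)
$$
is a product of local averages $S_p$ over the primes $p\mid m$, each with $|S_p|\leq1$. We claim that, if $p^e$ exactly divides $m^*$ and $e\geq1$, then
\begin{equation}\label{local}
|S_p|\ll_k\big(p^{-e/3}|\Delta|_p^{-1}\big)^{1/(2k)}.
\end{equation}
Here $S_p$ is an average modulo $p^e$ involving a primitive character $\chi_p$ modulo $p^e$.

Let $e=1$. If $p\mid\Delta$ the claim is trivial. Otherwise $h_j$ differs from the other $h_i$ modulo $p$, and Weil's bound \cite[Theorem 11.23]{IK} gives $|S_p|\leq2kp^{-1/2}$.

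Let $e\geq2$ and $n:=\lfloor e/2\rfloor\geq e/3$. Then $\phi(z):=\chi_p(1+p^{e-n}z)$ is a primitive additive character modulo $p^n$. A summand vanishes unless all the $a+h_i$ are units. In that case, replacing $a$ by $a+p^{e-n}z$ multiplies it by $\phi\big(z\sum_i\pm(a+h_i)^{-1}\big)$, with the plus sign for $i\leq k$. Averaging over $z$ shows that $|S_p|$ is at most the proportion of residues $a$ with
$$
P(a):=\sum_i\pm\prod_{i'\neq i}(a+h_{i'})\equiv0\bmod p^n.
$$
The polynomial $P$ has degree less than $2k$, and its content divides $P(-h_j)=\pm\Delta$. A polynomial of degree at most $2k$ with content prime to $p$ vanishes on a proportion $O_k(p^{-r/(2k)})$ of the residues modulo $p^r$ \cite{Kon}. Dividing $P$ by its content, we obtain \eqref{local}.

Multiplying \eqref{local} over $p\mid m^*$ bounds the average by $(m^*)^{-1/(6k)+o(1)}|\Delta|^{1/(2k)}$, which gives the second term.
\end{proof}

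\begin{proof}[Proof of \eqref{twist}]
Assume that $\|f\|\leq1$ and that $m$ is large. Let $\chi$ be induced by the primitive character $\chi^*$ modulo $m^*$. Suppose first that $m^*\leq m^{\delta_1/2}$. We detect the condition $(a,m)=1$ by M\"obius inversion and split into classes modulo $m^*$, on which $\chi^*$ is constant. This gives at most $m^*m^{o(1)}$ sums over progressions, so \eqref{AP} gives the bound $m^{1-\delta_1/2+o(1)}$.

Now let $m^*>m^{\delta_1/2}$. For any integer $K\geq2$, periodicity and \eqref{step} give
\begin{equation}\label{shift}
\frac1m\sum_{a\bmod m}\chi(a)f(\Lambda(a,m))=\frac1m\sum_{a\bmod m}\frac1K\sum_{h=1}^K\chi(a+h)f(u(h)\Lambda(a,m)).
\end{equation}
By Proposition \ref{tail}, the $a$ with $\Lambda(a,m)\notin X(1/K)$ contribute $O(K^{-1/d^2})$. Cover $X(1/K)$ by at most $K^B$ balls of radius $K^{-2d-1}$, with centres $z_i$, where the integer $B\geq1$ depends only on $d$. By \eqref{poly}, replacing $\Lambda(a,m)$ by the centre of a ball containing it changes the inner average by $O(1/K)$. Put $k:=2B$. By H\"older's inequality, \eqref{shift} is
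$$
\ll K^{-1/d^2}+\bigg(\sum_i\frac1m\sum_{a\bmod m}\Big|\frac1K\sum_{h=1}^K\chi(a+h)f(u(h)z_i)\Big|^{2k}\bigg)^{1/(2k)}.
$$
Choose $K:=\lfloor m^{\delta_1/(14k(k+1))}\rfloor$, so that $K(m^*)^{-1/(7k)}\leq K^{-k}$. By Lemma \ref{moment} the last term is $\ll(K^{B-k})^{1/(2k)}=K^{-1/4}$. This is a power saving in $m$, and Theorem \ref{power} is proved.
\end{proof}

\section{Spectral Test Statistics}\label{stats}

\begin{lemma}\label{sets}
In each of the cases (a), (b) and (c), every bounded Lipschitz $f:X\to\R$ satisfies
$$
\frac1{|\mathcal A_m|}\sum_{a\in\mathcal A_m}f(\Lambda(a,m))=\int_Xf\,d\sigma_X+O(\|f\|m^{-\delta/2}).
$$
\end{lemma}

\begin{proof}
We may assume $\int f\,d\sigma_X=0$. In cases (a) and (c), $\mathcal A_m$ is a progression with bounded difference and $|\mathcal A_m|\gg m$, so \eqref{AP} applies.

In case (b), let $n$ be the exponent of $(\Z/m\Z)^\times$. A unit $a$ has order $n$ exactly when $a^{n/p}\neq1$ for every prime $p\mid n$. Each of these conditions excludes a proper subgroup of the Sylow $p$-subgroup, so
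$$
|\mathcal A_m|\geq\varphi(m)\prod_{p\mid n}(1-1/p)=m^{1-o(1)}.
$$
By inclusion--exclusion, the indicator function of $\mathcal A_m$ is a signed sum of $m^{o(1)}$ indicator functions of subgroups. Each of those is an average of Dirichlet characters, so \eqref{twist} applies.
\end{proof}

For $y\in X$ write $\mu_t(y):=B_t\ell(y_t)^t$. Then $\mu_t(a,m)=\mu_t(\Lambda(a,m))$, and $\log\mu_t$ is Lipschitz on $X$.

\begin{proof}[Proof of Theorem \ref{law}]
We may assume $r_t\leq\mu_t^*$ for all $t$. Let $0<\epsilon<1$. Choose $\epsilon^{-1}$-Lipschitz functions $\phi^\pm:\R\to[0,1]$ with $\phi^-\leq1_{(-\infty,0]}\leq\phi^+$ and $\phi^-=\phi^+$ outside $[-\epsilon,\epsilon]$. The functions
$$
f^\pm(y):=\prod_{t=2}^d\phi^\pm(\log\mu_t(y)-\log r_t)
$$
bound the indicator function of $\{y:\mu_t(y)\leq r_t\text{ for all }t\}$ from above and below, and $\|f^\pm\|\ll\epsilon^{-1}$. They differ only if some $y_t$ has a vector in a fixed spherical shell of volume $r_t(e^\epsilon-e^{-\epsilon})$. By Siegel's formula, $\int(f^+-f^-)\,d\sigma_X\ll\epsilon$. Lemma \ref{sets} now gives the theorem with error $O(\epsilon+\epsilon^{-1}m^{-\delta/2})$, and we take $\epsilon=m^{-\delta/4}$.
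\end{proof}

\begin{proof}[Proof of Theorem \ref{knuth}]
Fix $y^*\in X$ with $\mu_t(y^*)=\mu_t^*$ for every $t$, and let $f(y):=\max(0,1-\dist(y,y^*)/\epsilon)$. Then $\|f\|\ll\epsilon^{-1}$ and $\int f\,d\sigma_X\gg\epsilon^{\dim G}$. Take $\epsilon:=m^{-2\eta}$ with $\eta:=\delta/(8\dim G+8)$. For large $m$ the main term in Lemma \ref{sets} exceeds the error. So some $a\in\mathcal A_m$ has $\dist(\Lambda(a,m),y^*)<\epsilon$, and then $\mu_t(a,m)\geq\mu_t^*-O(\epsilon)\geq\mu_t^*-m^{-\eta}$ for every $t$.
\end{proof}

\section{Properties of the Limiting Distribution}

Let $Z(y)$ count the pairs $\pm v$ of primitive vectors of $y\in X_t$ in the centred ball of volume $r$, so that $F_t(r)=\sigma_t(Z\geq1)$. By Siegel's formula $Z$ has mean $r/(2\zeta(t))$. If $t=2$ and $r<\pi$ then $Z\leq1$, and so $F_2(r)=3r/\pi^2$. If $t\geq3$, Rogers' formula \cite{Ro} shows that $Z(Z-1)$ has mean $(r/(2\zeta(t)))^2$. Since $Z-\frac12Z(Z-1)\leq1_{Z\geq1}\leq Z$, we get
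$$
\frac r{2\zeta(t)}-\frac{r^2}{8\zeta(t)^2}\leq F_t(r)\leq\frac r{2\zeta(t)}.
$$

In \cite[\S3.3.4]{Kn} a multiplier is said to pass the spectral test if $\mu_t\geq0.1$ for $2\leq t\leq6$. By Theorem \ref{law} and the continuity of the $F_t$, the proportion of $\mathcal A_m$ which passes tends to $\prod_{t=2}^6(1-F_t(0.1))$. The bounds above place this number between $0.802$ and $0.806$. By Theorem \ref{short}, the same limit holds in any interval of multipliers whose length divided by $\sqrt m$ tends to infinity.

\end{document}
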